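\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Loc}{\mathcal{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\heap}{\mathfrak{h}}
\newcommand{\acl}{\mathit{acl}}
\newcommand{\loc}{\mathit{loc}}
\newcommand{\Yes}{\mathsf{Yes}}
\newcommand{\No}{\mathsf{No}}
\newcommand{\twoexp}{\textsf{2-EXPTIME}}

\title{A Decidability Dichotomy For Separation Logic With Inductive Definitions and Theory Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
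We study entailments in Separation Logic with progressing, connected and established rules, modulo a theory that need not be closed under negation. For recursive left-hand sides, the termination theorem of Echenim and Peltier allows no theory beyond equality. We classify all $\omega$-categorical theories by a condition on minimal models, called narrowness.
(i) For narrow theories, non-valid entailments have countermodels of bounded size, and validity is decidable if the theory is effective. This covers partial orders, data equality and Boolean equations.
(ii) For all the others, validity is undecidable, already on lists.
We also show how to eliminate theories of finite signature that have least amalgams, which yields rational proofs of doubly exponential size. These results assume that constrained existential variables on the right-hand side denote locations of the heap or store. For the last class of theories, we determine exactly when decidability survives without this assumption.
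\end{abstract}

\section{Introduction}

Separation Logic \cite{Rey02} describes linked data structures by inductive predicates, and verification conditions take the form of entailments between such descriptions. When the inductive rules are progressing, connected and established, entailment is decidable \cite{IRS13} and \twoexp-complete \cite{MPZ23,EIP20,EIP21}. These results permit no constraint on locations other than equations and disequations.

Echenim and Peltier \cite{EP22a} add an arbitrary theory and define a sequent calculus with possibly infinite proofs. If the left-hand side is recursive, their termination theorem requires the theory to be empty. A valid sequent of width $N$ then has a rational proof with $O(2^{2^{cN^3}})$ distinct sequents. They reduce equality to this case and leave other theories for future work. In \cite{EP22b} they prove undecidability for many theories, including the usual order on $\mathbb N$. That proof uses a relation together with its complement.

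The logic has no negation, so a theory may provide a relation without its complement. We show that many such theories are decidable, and we locate the boundary among all $\omega$-categorical theories. The rules are exactly those of \cite{EP22a}. In particular, both sides may be recursive and nondeterministic, and may compare locations that are arbitrarily far apart in the heap. The first two results concern \emph{anchored} sequents (Definition~\ref{def:anch}). These include all theory-free sequents and all sequents with a quantifier-free right-hand side.

\begin{enumerate}
\item We define \emph{narrow} theories and prove a dichotomy (Theorem~\ref{thm:main}). A narrow $\omega$-categorical theory has a bounded countermodel property, which gives decidability if the theory is effective. For every other $\omega$-categorical theory, validity is undecidable. Convex theories are narrow. Thus the problem is decidable for divisibility or set inclusion, and undecidable for a linear order. It is decidable for ``$x$ and $y$ carry the same datum'', and undecidable for ``$x$ and $y$ carry different data''.
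\item For theories of finite signature with \emph{least amalgams}, such as partial orders, equivalence relations and uninterpreted predicates, we translate every anchored sequent into a theory-free sequent of polynomial width (Theorem~\ref{thm:elim}). The doubly exponential bound on rational proofs extends in this way to these theories, and validity is \twoexp-complete.
\item For the same theories, we characterize decidability for arbitrary sequents (Theorem~\ref{thm:unanch}). The three examples above remain decidable, but anchoring cannot be omitted from the dichotomy in general.
\end{enumerate}

Several ingredients have precedents. The borders of Section~\ref{sec:cut} correspond to the forests of \cite{MPZ23}, the context predicates of \cite{EIP21} and the partially unfolded atoms of \cite{EP22a}. As in \cite{NSV04,EP22b}, our undecidability proof uses the right-hand side to detect faulty encodings of solutions to Post's problem. For data equality on words, it was known that forbidding disequality tests makes inclusion of register automata decidable \cite{Tal99,FMU23}. Convexity comes from the combination of decision procedures \cite{NO79}. Convexity and amalgamation have been used for description logics \cite{BR22}, and amalgamation for database-driven systems \cite{BST13}. Least amalgams are related to the stationary independence relations of \cite{TZ13}.

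\section{Preliminaries}

\subsection{Syntax}

A \emph{theory} $\T$ is a relational structure on a countably infinite set $\Loc$ of locations. Its signature is countable and contains $\approx$, $\not\approx$ and $\mathtt{false}$. All structures below have this signature and give these three symbols their usual meaning. The word \emph{atom}, used alone, refers to this signature, and a \emph{$\T$-formula} is a conjunction of atoms, written with $*$. Negated atoms appear in our proofs but never in sequents.

A \emph{symbolic heap} has the form $\exists\vec u.(\beta_1*\dots*\beta_m)$, where each $\beta_i$ is an atom, a points-to atom $x\mapsto(y_1,\dots,y_\kappa)$ or a predicate atom $p(\vec x)$. Predicates are defined by a finite set of rules
\[p(x_1,\dots,x_n)\Leftarrow\exists\vec u.\,(x_1\mapsto(y_1,\dots,y_\kappa)*\psi),\]
where $\psi$ consists of atoms and of predicate atoms whose first argument is one of the $y_i$. The free variables of the body are among the $x_i$. The rules are always \emph{established}: in every predicate-free unfolding of a predicate atom, each existential variable is linked by a possibly empty chain of equations to the left-hand side of a points-to atom.

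A \emph{sequent} $\phi\vdash\Gamma$ consists of such rules, a symbolic heap $\phi$ and a finite set $\Gamma$ of symbolic heaps. Disjunctions are removed as in \cite{EP22a}. The \emph{width} $N$ is the maximum of the number of free variables and of the sizes of the formulas and rules. Symbols are words over a fixed alphabet, so there are $2^{O(N)}$ formulas and rules. At a polynomial cost in width, we assume that there is a free variable and that points-to atoms occur only in rules. A sequent is \emph{theory-free} if its formulas and rules contain no atom of $\T$.

\begin{definition}\label{def:anch}
A sequent is \emph{anchored} if the following holds for every $\exists\vec u.\psi\in\Gamma$ and every predicate-free unfolding of $\psi$. Each variable of $\vec u$ that occurs in an atom of the unfolding is linked, by a possibly empty chain of equations, to a free variable or to a variable occurring in a points-to atom.
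\end{definition}

\subsection{Semantics}

We state the semantics of \cite{EP22a} with explicit unfolding trees, over an arbitrary structure $E$. An \emph{instance} of a rule assigns elements of $E$ to all its variables so that its atoms are true. It has a \emph{head} $p(\ell_1,\dots,\ell_n)$, a \emph{cell} $\ell_1\mapsto(\dots)$ which \emph{allocates} $\ell_1$, and a list of \emph{calls}, the instantiated predicate atoms of the body. An instance of a formula of the sequent is defined in the same way, without head or cell. It includes a \emph{store}, which gives values to all free variables of the sequent.

A \emph{derivation} $\Delta$ of a formula is a finite tree whose root is an instance of that formula. The children of each node are rule instances whose heads are the calls of that node, and no element is allocated twice. The cells form the \emph{heap} of $\Delta$, and $\loc(\Delta)$ is the set of all values in $\Delta$. A \emph{parse} of a derivation of $\phi$ is a derivation of a member of $\Gamma$ with the same store and heap. A \emph{countermodel} is a derivation of $\phi$ with an injective store and no parse. The sequent is \emph{valid} if it has no countermodel in $\T$.

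\begin{lemma}\label{lem:transfer}
Let $\Delta$ be a derivation of the left-hand side of an anchored sequent.
\begin{enumerate}
\item If $\Delta$ has a parse, it has one with values in $\loc(\Delta)$.
\item Let $g$ be an injection of $\loc(\Delta)$ into a structure. Assume that $g$ preserves the atoms of the instances in $\Delta$, and that every atom true of $g(\vec a)$ is true of $\vec a$. If $\Delta$ is a countermodel, so is $g(\Delta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By establishment and anchoring, a variable whose value lies outside the heap and store is an existential variable of the root that is only passed as a parameter. Its value can be changed at will. For the second item, choose a parse of $g(\Delta)$ as in the first item and apply $g^{-1}$.
\end{proof}

Hence the validity of anchored sequents depends only on the class $\K$ of finite structures that embed into $\T$.

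\subsection{Cutting a Derivation}\label{sec:cut}

\begin{lemma}\label{lem:conn}
A value $\ell$ of a derivation that does not occur at the root is allocated. The nodes where it occurs form a connected set, and $\ell$ is an argument of the call along every edge of this set.
\end{lemma}
\begin{proof}
View the derivation as a valuation of a predicate-free unfolding. Every variable of value $\ell$ is an existential variable of a rule. By establishment, it is linked by equations to the unique variable that allocates $\ell$. Each variable reaches a connected set of nodes by being passed as an argument, and the two sides of an equation reach a common node.
\end{proof}

Let $\Delta'$ be a parse of $\Delta$. A node of $\Delta'$ \emph{sits at} the node of $\Delta$ with the same cell, and the root sits at the root. Fix a non-root node $v$ of $\Delta$. The nodes of the subtree at $v$, and the nodes of $\Delta'$ sitting at them, are \emph{inner}. All other nodes are \emph{outer}. Let $Z_v$ consist of the arguments of the head of $v$ and of the values at the root of $\Delta$, so that $|Z_v|\le 3N$. Let $W_v$ be the set of values occurring in both an inner and an outer node of $\Delta'$. Put $\nu=6N^2$.

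\begin{lemma}\label{lem:cut}
An element of $\loc(\Delta)\setminus Z_v$ occurs on only one side of $\Delta$, inner or outer. It is allocated on that side, and thus occurs on the same side of $\Delta'$. At most $4N$ edges of $\Delta'$ join the two sides, and $|W_v|\le\nu$.
\end{lemma}
\begin{proof}
The first two claims follow from Lemma~\ref{lem:conn}. At most $N$ edges leave the root of $\Delta'$. For any other crossing edge, the element allocated by the child occurs in the cell of the parent. It therefore occurs on both sides of $\Delta$ and belongs to $Z_v$. This element determines the edge. By Lemma~\ref{lem:conn}, a member of $W_v$ is one of at most $2N$ root values or an argument along a crossing edge.
\end{proof}

A \emph{fragment} of a heap $\heap$ is a list of trees of rule instances in which some calls may be left pending, and which uses each cell of $\heap$ exactly once and no other cell. Its \emph{border} lists, for each tree, the head of its root and its pending calls. The inner nodes of $\Delta'$ form a fragment whose border has at most $4N$ predicate atoms, with arguments in $W_v$.

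\subsection{$\omega$-Categorical Theories}

A theory is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits on $k$-tuples, for every $k$. We use the following facts about such theories, for which see \cite{Hod93}. The letter $C$ denotes a finite set, and tuples are treated as sets when convenient.

\begin{description}
\item[(F1)] There are finitely many types of $k$-tuples over $C$, each definable over $C$. Tuples of the same type are \emph{conjugate} under an automorphism fixing $C$ pointwise. Every set of literals in finitely many variables is equivalent to a finite subset, so we treat such sets as formulas. The set $\acl(C)$ of elements with finitely many conjugates has a size bounded in terms of $|C|$. We call $C$ \emph{closed} if $\acl(C)=C$.
\item[(F2)] (Neumann's lemma.) A tuple disjoint from $\acl(C)$ has a conjugate over $C$ that avoids any given finite set.
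\item[(F3)] Some $\omega$-categorical \emph{model complete} structure has the same finite substructures as $\T$ \cite{Sar73}. Neither anchored validity nor the notions of Section~\ref{sec:narrow} distinguish the two, so \emph{we assume that $\T$ is model complete}. Every formula is then equivalent to an existential one. Hence every finite $A$ has a finite superset whose literals determine the type of $A$.
\item[(F4)] Let $\sim_C$ be the finest $C$-definable equivalence relation on $k$-tuples with finitely many classes. It exists by (F1) and refines equality of types. It is preserved when components are permuted, repeated or deleted, and when elements of $C$ are inserted. In an $\aleph_1$-saturated elementary extension, equivalent tuples are joined by a finite chain in which consecutive tuples lie in a common infinite $C$-indiscernible sequence.
\end{description}

For the last assertion, note that being so joined is a $C$-definable equivalence relation by (F1). If it had infinitely many classes, Ramsey's theorem and compactness would give an indiscernible sequence of pairwise inequivalent tuples, which is absurd.

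\begin{definition}
Let $s(k)$ be the largest number of $\sim_C$-classes of $k$-tuples, for $|C|\le k$. The theory is \emph{effective} if $s$ has a computable upper bound and satisfiability of conjunctions of literals is decidable.
\end{definition}

For $k\ge1$, the number $s(k)$ bounds the number of orbits of $k$-tuples. It also bounds $|\acl(C)|$ for $|C|\le k$, because each algebraic element forms a class.

\begin{remark}
A structure is \emph{homogeneous} if isomorphisms between its finite substructures extend to automorphisms. If moreover the signature is finite and $\K$ is given by finitely many forbidden substructures, then it is effective. Indeed, let $d\ge3$ bound the arities and the sizes of the forbidden structures. Among a computable Ramsey number of pairwise inequivalent tuples, $d$ would form a $C$-indiscernible sequence. It could be prolonged indefinitely without creating a forbidden substructure, giving infinitely many classes.
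\end{remark}

\section{Narrow Theories}\label{sec:narrow}

A \emph{solution} of a conjunction of literals is an \emph{injective} assignment of locations to its variables that satisfies it. We compare solutions by inclusion of the sets of atoms, over these variables, that they make true. In an $\omega$-categorical theory, every solution lies above a minimal one.

\begin{definition}
A theory is \emph{narrow} if, for every $k$ and every atom $\alpha(\vec u;\vec v)$, there is an $m$ with the following property. Let $\chi_1,\chi_2$ be $\T$-formulas sharing at most $k$ variables, and take a minimal solution of $\chi_1*\chi_2$. Form the matrix of truth values of $\alpha(\vec x;\vec y)$, where $\vec x$ and $\vec y$ range over tuples of variables of $\chi_1$ and $\chi_2$ respectively. Then this matrix has at most $m$ distinct rows.

A theory is \emph{convex} if every $\T$-formula that has a solution has a least one.
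\end{definition}

The next configuration will turn out to be the only obstacle to narrowness.

\begin{definition}
A \emph{ladder} consists of conjunctions of literals $\theta_0(\vec x)$, $\theta_1(\vec x,\vec w)$, $\theta_2(\vec y)$ and conjunctions of \emph{negated} atoms $F(\vec x,\vec y)$, $G(\vec x,\vec w,\vec y)$. All five may contain a further common tuple $\vec z$, which we do not display. Tuples and conjunctions may be empty. Two conditions are required.
\begin{description}
\item[(L1)] The following formula has no solution:
\[\theta_0(\vec x)\wedge\theta_0(\vec x')\wedge\theta_1(\vec x,\vec w)\wedge\theta_2(\vec y)\wedge F(\vec x,\vec y)\wedge F(\vec x',\vec y)\wedge G(\vec x,\vec w,\vec y).\]
\item[(L2)] For every $n$, the following formula $\Lambda_n$ has a solution:
\[\bigwedge_{i\le n}\big(\theta_0(\vec x_i)\wedge\theta_2(\vec y_i)\wedge F(\vec x_i,\vec y_i)\big)\wedge\bigwedge_{i<j\le n}\big(\theta_1(\vec x_i,\vec w_{ij})\wedge G(\vec x_i,\vec w_{ij},\vec y_j)\big).\]
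\end{description}
In both conditions, solutions are injective on $\vec z$ and all the displayed tuples together.
\end{definition}

\begin{proposition}\label{prop:noladder}
An $\omega$-categorical theory that is narrow or convex has no ladder.
\end{proposition}
\begin{proof}
Suppose there is a ladder. The positive literals of $\Lambda_n$ form a formula $\chi_1*\chi_2$, with $\chi_1$ over $\vec z,\vec x_i,\vec w_{ij}$ and $\chi_2$ over $\vec z,\vec y_j$. We add atoms $x\approx x$ so that all these variables occur. Take a minimal solution of $\chi_1*\chi_2$ below a solution of $\Lambda_n$. It still satisfies $\Lambda_n$. By (L1) with $\vec x'=\vec x_j$, it falsifies $F(\vec x_i,\vec y_j)$ for $i<j$, while $F(\vec x_j,\vec y_j)$ holds.

The matrix of $F$ therefore has $n$ distinct rows. Since $F$ involves a fixed finite set of atoms and $n$ is arbitrary, the theory is not narrow. If it were convex, the solution would be least, and its set of atoms would be invariant under the exchange of $\vec y_1$ and $\vec y_2$, as $\chi_1*\chi_2$ is. But $F(\vec x_1,\vec y_1)$ holds and $F(\vec x_1,\vec y_2)$ fails.
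\end{proof}

\begin{example}
The countable homogeneous partial order that contains all finite ones, called \emph{generic}, is convex: least solutions are given by transitive closure. Divisibility of positive integers and inclusion of finite sets have the same finite substructures, hence the same valid anchored sequents. In contrast, $(\mathbb Q,\le)$ has the ladder $F=\neg(y\le x)$, $G=\neg(x\le y)$, where $\Lambda_n$ is solved by $x_n<y_n<\dots<x_1<y_1$.

Now let $\Loc=\mathbb N\times\mathbb N$, the first component being a datum. With the single relation ``same datum'' the theory is convex. With the single relation $D$, ``different data'', it has the ladder $F=\neg D(x,y)$, $G=\neg D(w,y)$, $\theta_1=D(x,w)$.
\end{example}

\section{Undecidability}

\begin{theorem}\label{thm:undec}
If a theory has a ladder, then validity is undecidable for sequents between two predicate atoms, with $\kappa=2$.
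\end{theorem}
\begin{proof}
\textbf{Step 1: scanners.}
The free variables are a root, the tuple $\vec z$, and a tuple $\vec c$ with one variable $c_\sigma$ for each symbol $\sigma$ of a finite alphabet and one variable $c_{\mathrm{end}}$. A \emph{scanner} is a nondeterministic finite automaton with registers $\vec r$. Its transitions and accepting states are rules of the respective forms
\begin{align*}
q(x,\vec r,\vec z,\vec c)&\Leftarrow\exists x'.\,(x\mapsto(c_\sigma,x')*q'(x',\vec r',\vec z,\vec c)*\chi),\\
q(x,\vec r,\vec z,\vec c)&\Leftarrow x\mapsto(c_{\mathrm{end}},x),
\end{align*}
where $\vec r'$ is a tuple over $x,\vec r$ and $\chi$ is a $\T$-formula over $x,\vec r,\vec z$. Initially all registers hold the root. These rules are established. Since the store is injective, a scanner reads a list of distinct locations, each carrying a symbol. It can store boundedly many of them and test disjunctions of $\T$-formulas. Scanners are closed under union.

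\textbf{Step 2: the left-hand side.}
Let $(u_k,v_k)_{k\le K}$ be an instance of Post's correspondence problem, with nonempty words, and let $\#_1,\dots,\#_K$ be new \emph{markers}. An $x$-, $y$- or $w$-\emph{block} is a cell carrying a tag, followed by cells whose addresses form a tuple of the length of $\vec x$, $\vec y$ or $\vec w$. The tag gives the kind of the block and, for $x$- and $y$-blocks, a letter or a marker. The left-hand side is a scanner for the lists consisting of:
\begin{itemize}
\item $y$-blocks spelling a word $\#_{j_1}v_{j_1}\cdots\#_{j_l}v_{j_l}$ with $l\ge1$, and then
\item $x$-blocks spelling a word $\#_{i_1}u_{i_1}\cdots\#_{i_h}u_{i_h}$ with $h\ge1$, each followed by any number of $w$-blocks, which form its \emph{pool}.
\end{itemize}
It checks that all addresses differ from $\vec z$. It also checks the positive literals of $\theta_0$ on $x$-blocks, of $\theta_2$ on $y$-blocks, and of $\theta_1$ on each $x$-block paired with each member of its pool.

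\textbf{Step 3: the right-hand side.}
Fix one of the two \emph{sorts}, letters or markers. Let $\vec a_1,\dots,\vec a_n$ and $\vec b_1,\dots,\vec b_m$ be the tuples of the $x$- and $y$-blocks of that sort. The \emph{label} of such a tuple is its letter or marker, with a bit telling whether it is last in its sequence. Define:
\begin{itemize}
\item $\Yes(i,j)$: $F(\vec a_{i'},\vec b_j)$ holds for some $i'$ with $1\le i'\le i$;
\item $\No(i,j)$: $G(\vec a_i,\vec d,\vec b_j)$ holds for some $\vec d$ in the pool of $\vec a_i$, and $F(\vec a_{i'},\vec b_j)$ holds for some $i'>i$.
\end{itemize}
Consider the following conditions.
\begin{description}
\item[(C1)] $\Yes(1,1)$.
\item[(C2)] $\No(i,j)$ or $\Yes(i+1,j+1)$, for $i<n$ and $j<m$.
\item[(C3)] $\No(i,j+1)$ or $\Yes(i-1,j)$, for $i\le n$ and $j<m$.
\item[(C4)] $\No(i,j)$ or $\Yes(i-1,j)$, whenever $\vec a_i$ and $\vec b_j$ have different labels.
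\end{description}
The right-hand side accepts a list of Step 2 iff a negative literal of some $\theta_k$ fails on the relevant blocks, or one of (C1)--(C4) fails for one of the sorts. A scanner can do this. Failure of a negative literal is an atom. For the other failures, it guesses $j$, stores $\vec b_j$ and if needed $\vec b_{j+1}$, guesses $i$, and tests $\neg F$ or $\neg G$ on all the blocks concerned. These tests are disjunctions of atoms.

\textbf{Step 4: correctness.}
In a countermodel all the $\theta_k$ hold, so by (L1), $\No(i,j)$ implies $\neg F(\vec a_i,\vec b_j)$. Let $\mu(j)$ be the least $i$ with $F(\vec a_i,\vec b_j)$, if there is one. By (C1), $\mu(1)=1$. Assume $\mu(j)=j$. By (C4), $\vec a_j$ and $\vec b_j$ have the same label. Thus $j<m$ implies $j<n$, and then (C2) gives $\mu(j+1)\le j+1$. Condition (C3) with $i=\mu(j+1)$ gives $j\le\mu(j+1)-1$. By induction, the two sequences of labels coincide. As this holds for both sorts, the Post instance is solvable.

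Conversely, suppose it is solvable, and let $n$ be the number of letters and markers in the corresponding word. Take a solution of $\Lambda_n$. Use an initial segment of its indices for the markers and the rest for the letters, and put all $\vec w_{ij}$ in the pool of $\vec x_i$. Choose fresh locations for the other cells and for $\vec c$. In each sort, $\No(i,j)$ holds for $i<j$ and $\Yes(i,j)$ holds for $i\ge j$. Hence (C1)--(C4) hold and we have a countermodel.
\end{proof}

\section{Theories Without Ladders}

In this section $\T$ is $\omega$-categorical and has no ladder. We show that the atoms connecting two finite sets can be thinned out until they depend only on $\sim_C$-classes.

\begin{definition}
Let $C,X,Y$ be disjoint finite sets. A \emph{loosening} of $(C,X,Y)$ is an injection $g$ of $C\cup X\cup Y$ into a structure, fixing $C$ pointwise, such that every atom true of $g(\vec a)$ is true of $\vec a$, and conversely when $\vec a$ lies in $C\cup X$ or in $C\cup Y$.

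A \emph{$C$-uniform extension} of $\T$ is a structure on $\Loc\uplus Y'$, with $Y'$ finite, that induces $\T$ on $\Loc$ and has the following property. For each atom $\alpha$ and each tuple $\vec y$ over $Y'$, the truth of $\alpha(\vec a;\vec y)$, for $\vec a$ over $\Loc$, depends only on the $\sim_C$-class of $\vec a$.
\end{definition}

The first lemma removes algebraic dependencies, so that tuples can be duplicated.

\begin{lemma}\label{lem:clone}
\leavevmode
\begin{enumerate}
\item If $C$ is closed, then $(C,X,Y)$ has a loosening $g$ into $\T$ such that $g(X)$ avoids $\acl(C\cup g(Y))$.
\item Let $D$ be closed, and let $\vec d$ and $\vec b$ be injective tuples avoiding $D$ and $\acl(D\cup\vec d)$ respectively. For every $n$, there are pairwise disjoint tuples $\vec b',\vec d^1,\dots,\vec d^n$, avoiding any given finite set, with two properties. The map fixing $D\cup\vec d$ and sending $\vec b$ to $\vec b'$ is a loosening of $(D,\vec d,\vec b)$. Each $\vec d^k$ is conjugate to $\vec d$ over $D\cup\vec b'$.
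\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\vec c$ enumerate $C$. Let $\theta_0$ and $\theta_2$ collect the literals true on $C\cup X$ and on $C\cup Y$, and let $F$ collect the negated atoms true on $C\cup X\cup Y$. Here $\vec z,\vec x,\vec y$ stand for $C,X,Y$. The loosenings into $\T$ correspond to the solutions $(\vec c,\vec a,\vec b)$ of $\theta_0\wedge\theta_2\wedge F$.

Suppose that $\vec a$ always meets $\acl(C\cup\vec b)$. By (F1), there is a largest $k\ge1$ such that $k$ pairwise disjoint tuples $\vec a$ form solutions with a common $\vec b$. Replace $\vec x$ by $k$ disjoint copies of it, and $\theta_0,F$ by the conjunctions of their copies. Let $\vec w,\theta_1,G$ be empty. The formula in (L1) has no solution in which $\vec z$ is conjugate to $\vec c$, since this would give $2k$ such tuples. By (F3), we can add variables to $\vec z$, with values $\vec c'$, and literals to $\theta_2$ that determine the type of $\vec c$. Then (L1) holds. For (L2), use (F2) to take $n$ conjugates over $C$ of a solution, pairwise disjoint outside $C$ and avoiding $\vec c'$. We have built a ladder, a contradiction.

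(2) Let $A=\acl(D\cup\vec d)$. By (F3) and (F2), there is a finite $A'\supseteq A$, disjoint from $\vec b$, whose literals determine the type of $A$. Apply (1) to $(D,A'\setminus D,\vec b)$. The loosening preserves the type of $A$, so after composing with an automorphism we may assume that it fixes $A$. Let $\vec b'$ be the image of $\vec b$. Since $\vec d$ avoids $\acl(D\cup\vec b')$, (F2) gives pairwise disjoint conjugates $\vec d^1,\dots,\vec d^n$ of $\vec d$ over $D\cup\vec b'$ that avoid $A$. Finally, apply (F2) over $A$ to the tuple $(\vec b',\vec d^1,\dots,\vec d^n)$.
\end{proof}

\begin{lemma}\label{lem:uniform}
If $C$ is closed, then $(C,X,Y)$ has a loosening into a $C$-uniform extension on some $\Loc\uplus Y'$ whose finite substructures are in $\K$. It maps $X$ into $\Loc$ and $Y$ onto $Y'$.
\end{lemma}
\begin{proof}
Loosenings compose, so by Lemma~\ref{lem:clone}(1), with $X$ and $Y$ exchanged, we may assume that $Y$ avoids $\acl(C\cup X)$. Let $M$ be an $\aleph_1$-saturated, strongly $\aleph_1$-homogeneous elementary extension of $\T$. Facts (F1)--(F4) and Lemma~\ref{lem:clone} hold in $M$, since $\T$ and $M$ realize the same types of finite tuples.

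\textbf{Step 1: a minimal extension.}
Let $\vec y$ be a copy of $Y$ outside $M$. Let $\mathcal E$ be the set of structures on $M\uplus\vec y$ such that:
\begin{itemize}
\item for every finite $M_0\subseteq M$, some $\vec b$ in $M$ \emph{realizes} $\vec y$ over $M_0$, meaning that the map fixing $M_0$ and sending $\vec y$ to $\vec b$ is an embedding into $M$;
\item the map fixing $C\cup X$ and sending $Y$ to $\vec y$ is a loosening.
\end{itemize}
By (F1), only finitely many structures on each $M_0\cup\vec y$ are realized. Hence $\mathcal E$ is closed in the compact space of truth assignments to atoms. By (F2), $Y$ has conjugates over $C\cup X$ avoiding any $M_0$, so $\mathcal E$ is nonempty by compactness. By Zorn's lemma, it has a member $E$ with a minimal set of true atoms. We show that the truth of $\alpha(\vec a;\vec y)$ in $E$ depends only on the $\sim_C$-class of $\vec a$. The restriction of $E$ to $\Loc\cup\vec y$ then proves the lemma.

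\textbf{Step 2: certificates.}
Let $\theta_2$ collect the literals true on $C\cup Y$. Suppose that $\alpha(\vec a;\vec y)$ holds in $E$. For a finite injective tuple $\vec d$ of $M$ containing $C\cup X\cup\vec a$, let $\eta$ collect the negated atoms true of $(\vec d,\vec y)$ in $E$. For some $\vec d$, no injective $\vec b$ disjoint from $\vec d$ satisfies $\theta_2(\vec b)\wedge\eta(\vec d,\vec b)\wedge\neg\alpha(\vec a;\vec b)$. Otherwise compactness would give a member of $\mathcal E$ strictly below $E$.

By (F3), after enlarging $\vec d$, this property follows from a conjunction of literals $\theta$ true of $\vec d$. Thus, with variables $\vec t$ for $\vec d$, and $\vec y$ now read as variables,
\begin{equation}\label{eq:cert}
\theta(\vec t)\wedge\theta_2(\vec y)\wedge\eta(\vec t,\vec y)\wedge\neg\alpha(\vec t';\vec y)\quad\text{has no solution,}
\end{equation}
where $\vec t'$ lists the variables for $\vec a$, and $\theta_2$ uses those for $C$. We call $\vec d$ a \emph{certificate} for $\vec a$. Its \emph{shape} consists of $\theta$, $\eta$, the length of $\vec d$ and the positions of $C$ and $\vec a$ in it. There are countably many shapes.

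\textbf{Step 3: an indiscernible sequence.}
Suppose that $\alpha(\cdot\,;\vec y)$ separates two $\sim_C$-equivalent tuples. By (F4), it separates two members of an infinite $C$-indiscernible sequence. By saturation, they are the last two members of such a sequence of order type $\omega_1+2$. Uncountably many earlier members give $\alpha$ the same truth value and, if this value is true, have certificates of one shape. We obtain a $C$-indiscernible sequence $\vec a_0,\vec a_1,\dots,\vec a_\omega$ in one of two cases:
\begin{description}
\item[(I)] $\alpha$ is true at $\vec a_\omega$, with a certificate $\vec d$, and false at every $\vec a_i$, $i<\omega$;
\item[(II)] $\alpha$ is false at $\vec a_\omega$ and true at every $\vec a_i$, with certificates $\vec d_i$ of one shape.
\end{description}
Let $D_j=\acl(C\cup\vec a_0\cup\dots\cup\vec a_{j-1})$. Having the same type over $D_j$ is an equivalence relation with finitely many classes, definable over $C\cup\vec a_0\cup\dots\cup\vec a_{j-1}$. Two members of the tail $\vec a_j,\dots,\vec a_\omega$ are equivalent, so all are, by indiscernibility. Hence some automorphism $\sigma_j$ fixes $D_j$ pointwise and sends $\vec a_\omega$ to $\vec a_j$.

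We build a ladder in each case. We use the sunflower lemma: an infinite sequence of injective tuples of equal length has an infinite subsequence in which some positions are constant, while the remaining subtuples are pairwise disjoint.

\textbf{Step 4: case (I).}
Realize $\vec y$ over $\acl(D_j\cup\vec d)$ and apply $\sigma_j$. This gives $\vec d_j=\sigma_j(\vec d)$, which contains $\vec a_j$, and a tuple $\vec b_j$ such that
\[\theta(\vec d_j),\qquad\theta_2(\vec b_j),\qquad\eta(\vec d_j,\vec b_j),\qquad\neg\alpha(\vec a_i;\vec b_j)\quad(i<j).\]
By (F2), $\vec b_j$ can be chosen to avoid any finite set. Pass to a sunflower among the $\vec d_j$. Let $\vec z$ stand for the constant positions, which include those of $C$, and $\vec x$ for the others. Put $\theta_0=\theta$, $F=\eta$ and $G=\neg\alpha$, with $\vec w$ and $\theta_1$ empty. The display gives (L2), and (\ref{eq:cert}) gives (L1).

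\textbf{Step 5: case (II).}
Split $\vec d_i$ into the part $\vec e_i$ lying in $\bigcup_jD_j$, which contains $C$ and $\vec a_i$, and the rest $\vec f_i$. Choose an infinite set of indices on which the split occurs at the same positions, the $\vec e_i$ form a sunflower, and $\vec e_i\subseteq D_j$ whenever $i<j$. Take $n$ of these indices, and let $i,j$ range over them.

For each $j$ in turn, let $\vec d$ enumerate $(\vec a_\omega\cup\bigcup_{i<j}\vec f_i)\setminus D_j$, and let $\vec b$ realize $\vec y$ over $\acl(D_j\cup\vec d)$. Apply Lemma~\ref{lem:clone}(2) to $D_j$, $\sigma_j(\vec d)$ and $\sigma_j(\vec b)$, avoiding the $n$ tuples $\vec e_i$ and all earlier choices. Call the resulting tuple $\vec b_j$. For each $i<j$, let $\vec f_{ij}$ be the part corresponding to $\vec f_i$ in one of the copies $\vec d^k$, using a different copy for each $i$. Since $\vec e_i\subseteq D_j$, we get
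\[\theta_2(\vec b_j),\qquad\neg\alpha(\vec a_j;\vec b_j),\qquad\theta(\vec e_i,\vec f_{ij}),\qquad\eta(\vec e_i,\vec f_{ij},\vec b_j)\quad(i<j).\]
Let $\vec z$ and $\vec x$ stand for the constant and nonconstant positions of the $\vec e_i$, and $\vec w$ for the positions of the $\vec f_i$. Put $\theta_1=\theta$, $F=\neg\alpha$ and $G=\eta$, with $\theta_0$ empty. Again the display gives (L2), and (\ref{eq:cert}) gives (L1).

Both cases contradict the absence of ladders.
\end{proof}

\begin{corollary}\label{cor:equiv}
An $\omega$-categorical theory is narrow iff it has no ladder. In particular, convex $\omega$-categorical theories are narrow.
\end{corollary}
\begin{proof}
By Proposition~\ref{prop:noladder}, it suffices to derive narrowness from the absence of ladders. Take a minimal solution of $\chi_1*\chi_2$. Let $C$ be the algebraic closure of the values of the $k$ shared variables, and let $X,Y$ be the values of the two sides outside $C$. The loosening of Lemma~\ref{lem:uniform} yields another solution, so by minimality it preserves all atoms. The row of a tuple is then determined by the $\sim_C$-class of its image. The number of classes is bounded in terms of $k$ and $\alpha$.
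\end{proof}

\section{The Dichotomy}

\begin{theorem}\label{thm:main}
Let $\T$ be an $\omega$-categorical theory.
\begin{enumerate}
\item If $\T$ is narrow, there is a function $f$ such that every non-valid anchored sequent of width $N$ has a countermodel with at most $f(N)$ cells. If $\T$ is also effective, then validity of anchored sequents is decidable.
\item If $\T$ is not narrow, then validity is undecidable, even for sequents between two predicate atoms describing lists.
\end{enumerate}
\end{theorem}
\begin{proof}
The second item follows from Corollary~\ref{cor:equiv} and Theorem~\ref{thm:undec}. For the first, let $\Delta$ be a countermodel with as few cells as possible. We attach a summary to each non-root node, and show that summaries do not repeat along a branch.

\textbf{Summaries.}
For a non-root node $v$, let $C=\acl(Z_v)$, and let $X,Y$ be the sets of values of inner and outer nodes outside $C$. They are disjoint by Lemma~\ref{lem:cut}. Lemmas~\ref{lem:uniform} and~\ref{lem:transfer} turn $\Delta$ into a countermodel $\Delta_v$ in a $C$-uniform extension $E_v$ on $\Loc\uplus Y'$. Its inner nodes take values in $\Loc$, and its outer nodes in $C\cup Y'$. Transporting everything by an automorphism of $\T$, we may assume that $C$ is a fixed representative of its orbit. Let $\heap_v$ be the inner heap of $\Delta_v$.

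The \emph{profile} of $\heap_v$ is the set of triples $(E_0,\beta,\tau)$ such that:
\begin{itemize}
\item $E_0$ is a $C$-uniform extension on $\Loc\uplus\{1,\dots,k\}$ with $k\le\nu$, restricted to the relation symbols of the sequent;
\item $\beta(\vec t)$ is a border with at most $4N$ predicate atoms, whose arguments are among $1,\dots,k$ and $\nu$ variables $\vec t$;
\item $\tau$ is a $\sim_C$-class of $\nu$-tuples, and for some $\vec a\in\tau$ the heap $\heap_v$ has a fragment in $E_0$ with border $\beta(\vec a)$.
\end{itemize}
The \emph{summary} of $v$ consists of $C$, the head of $v$ in $\Delta_v$, the set of elements of $C$ allocated in $\heap_v$, and the profile. Each $E_0$ is specified by finitely many sets of $\sim_C$-classes of tuples of length at most $N$, and $|C|\le s(3N)$. So the number of summaries is bounded by a quantity computable from $N$ and from any upper bound on $s$.

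\textbf{Exchange.}
Suppose that a proper descendant $w$ of $v$ has the same summary as $v$. In $\Delta_v$, replace the subtree at $v$ by the subtree at $w$ of $\Delta_w$. The new subtree has the same head, takes its values in $\Loc$ and allocates the same elements of $C$. The result is therefore a derivation $\Delta^*$ in $E_v$, with fewer cells than $\Delta$. Finite substructures of $E_v$ embed into $\T$. By minimality and Lemma~\ref{lem:transfer}, $\Delta^*$ has a parse $\Delta'$ with values in $\loc(\Delta^*)$.

Cut $\Delta'$ at $v$, and let $W$ be the set of values shared by its two sides. By Lemma~\ref{lem:cut}, its inner nodes use only $\Loc\cup(W\cap Y')$, and its outer nodes use only $C\cup Y'\cup(W\cap\Loc)$. Enumerate $W\cap\Loc$ by a $\nu$-tuple $\vec a$, padded with elements of $C$. Number the elements of $W\cap Y'$, and let $E_0$ be the restriction of $E_v$ to $\Loc\cup(W\cap Y')$. The inner nodes form a fragment of $\heap_w$ in $E_0$, with some border $\beta(\vec a)$. As the profiles agree, $\heap_v$ has a fragment in $E_0$ with border $\beta(\vec a')$, for some $\vec a'\sim_C\vec a$.

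By uniformity and (F4), the map that fixes $C\cup Y'$ and sends $\vec a$ to $\vec a'$ is a partial isomorphism of $E_v$. Apply it to the outer nodes of $\Delta'$. They remain instances, and the store and outer cells are unchanged. They now match the border $\beta(\vec a')$. Inserting the fragment of $\heap_v$ gives a tree, because a border records which pending calls belong to which head. This tree is a parse of $\Delta_v$, a contradiction.

\textbf{Conclusion.}
The height of $\Delta$ is at most the number of summaries, and each node has at most $N$ children. This defines $f$, which is computable if $\T$ is effective. To decide validity, enumerate the unfoldings of $\phi$ with at most $f(N)$ cells. For each of them, enumerate the satisfiable truth assignments to the atoms built from its variables, equality and the relation symbols of the sequent. By Lemma~\ref{lem:transfer}(1), a finite search tells whether such an assignment describes a countermodel.
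\end{proof}

\section{Eliminating the Theory}

\subsection{Least Amalgams}

Structures on the same domain are compared by inclusion of their true atoms. We write $A[V]$ for the substructure induced on $V$, and use the same letter for a structure and its domain. If $A,B\in\K$ agree on $A\cap B$, an \emph{amalgam} of $A$ and $B$ is a member of $\K$ on $A\cup B$ that induces both.

\begin{definition}
An $\omega$-categorical theory \emph{has least amalgams} if it is homogeneous and any two members $A,B$ of $\K$ that agree on $A\cap B$ have a least amalgam $A\oplus B$.
\end{definition}

Examples are pure equality, the generic partial order, data equality, the generic triangle-free graph, and the homogeneous structure containing all finite interpretations of finitely many uninterpreted predicates. In each case, $A\oplus B$ is the union of $A$ and $B$ or its transitive closure.

Least amalgams commute with restriction. If $V\subseteq A$ and $V'\subseteq B$ both contain $A\cap B$, then
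\begin{equation}\label{eq:restr}
(A\oplus B)[V\cup V']=A[V]\oplus B[V'].
\end{equation}
It suffices to treat $V'=B$. The left side is an amalgam of $A[V]$ and $B$, which gives one inclusion. The other holds because $A\oplus(A[V]\oplus B)$ is an amalgam of $A$ and $B$.

A \emph{tree of structures} is a finite tree with a structure $B_v\in\K$ at each node, such that neighbours agree on their intersection and the nodes containing any given element are connected. A \emph{completion} is a member of $\K$ on $\bigcup_vB_v$ that induces every $B_v$. It is \emph{normal} at an edge if it is the least amalgam of its restrictions to the two sides of that edge.

\begin{lemma}\label{lem:tree}
A tree of structures has a least completion $\Omega$, which is the only completion that is normal at every edge. Let $v$ be a node and, for some of its neighbours $w$, let $I_w\supseteq B_v\cap B_w$ be a set of elements on the side of $w$. Then $\Omega[B_v\cup\bigcup_wI_w]$ is the least completion of the star with centre $B_v$ and leaves $\Omega[I_w]$.
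\end{lemma}
\begin{proof}
Completions exist, by amalgamating one leaf at a time. A minimal completion is normal at every edge, because the least amalgam of its two sides is a completion below it. By (\ref{eq:restr}), a completion that is normal everywhere remains so when a leaf is removed, and it is the least amalgam of this restriction and the leaf. By induction it is unique. So there is exactly one minimal completion. The last claim holds because, by (\ref{eq:restr}), the restriction is normal at every edge of the star.
\end{proof}

\begin{remark}
A theory with least amalgams is narrow. A minimal solution of $\chi_1*\chi_2$ is the least amalgam of its sides, so by (\ref{eq:restr}) the row of a tuple depends only on its type over the shared elements.

Moreover, $\sim_C$ is equality of types. Given $\vec a,\vec b$ of the same type over $C$, attach a third such tuple $\vec d$ to $C\cup\vec a\cup\vec b$ by a least amalgam over $C$. Both $(\vec a,\vec d)$ and $(\vec b,\vec d)$ have the type of any two leaves in a large star of copies of $\vec d$ over $C$. Two of these leaves are equivalent, so $\vec a\sim_C\vec d\sim_C\vec b$.

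For instance, let $D$ be the countably infinite vector space over a finite field, or the countable atomless Boolean algebra. Let $\Loc=D\times\mathbb N$, with one relation for each equation on the first components. This theory is homogeneous, and amalgams exist because each datum has infinitely many locations. They are closed under intersection because $D\times D\cong D$. The theory is thus narrow and effective, and Theorem~\ref{thm:main} gives decidability.
\end{remark}

\subsection{Rational Proofs}

We use the termination theorem of \cite{EP22a}. It applies to valid theory-free sequents in which the set of parameters allocated by a predicate is the same in all its unfoldings. In the calculus of \cite{EP22a}, such a sequent of width $N$ has a rational proof with $O(2^{2^{cN^3}})$ distinct sequents, for a constant $c$.

\begin{theorem}\label{thm:elim}
Let $\T$ have a finite signature and least amalgams, and let $\K$ be decidable in exponential time. From an anchored sequent $S$ of width $N$, one can compute in time $2^{N^{O(1)}}$ a theory-free sequent $S'$ of width $N^{O(1)}$ that is valid iff $S$ is. If $S$ is valid, then $S'$ has a rational proof with $2^{2^{N^{O(1)}}}$ distinct sequents. Validity of anchored sequents is \twoexp-complete.
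\end{theorem}
\begin{proof}
We reduce validity to an inclusion between bottom-up tree automata \cite{TATA}, whose transitions are words of length polynomial in $N$.

\textbf{Step 1: the left-hand side.}
For a derivation $\Delta$ of $\phi$ with an injective store, let $B_v$ be the structure induced on the values at $v$ and at the root. By Lemma~\ref{lem:conn}, this is a tree of structures in which $v$ and its parent share exactly $Z_v$. The \emph{skeleton} of $\Delta$ labels $v$ by its rule or formula, by $B_v$, and by the valuation of the variables of $v$ and of the root, up to isomorphism.

A tree with such labels is a skeleton iff three conditions hold. First, the root is an instance of $\phi$ with an injective store, and the other labels are rule instances. Second, each child has the predicate of the corresponding call, and matching their arguments and root variables gives an isomorphism of induced substructures. Third, after gluing along these isomorphisms, no element is allocated twice. Indeed, every completion then carries a derivation with this skeleton.

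An automaton $\mathcal A$ checks these conditions. Its state at $v$ records the head, the root values, $B_v[Z_v]$ and the elements of $Z_v$ allocated in the subtree at $v$. By Lemmas~\ref{lem:transfer} and~\ref{lem:tree}, $S$ is valid iff the derivation given by each skeleton has a parse in its least completion $\Omega$.

\textbf{Step 2: parses are local.}
Let $\Delta'$ be such a parse. Let $P_v$, resp.\ $Q_v$, consist of $Z_v$ and of the elements of $W_v$ that occur in an inner, resp.\ outer, node of $\Delta$. With $w$ ranging over the children of $v$, put
\[U_v=B_v\cup Q_v\cup\textstyle\bigcup_wP_w,\]
omitting $Q_v$ at the root. Then $U_v$ contains $P_v$, every $Q_w$, and the values of the node of $\Delta'$ sitting at $v$. To see this, let $\ell\notin B_v$ be one of these elements. It lies beyond exactly one edge $e$ incident to $v$, and by Lemma~\ref{lem:cut} it occurs in a node of $\Delta'$ sitting beyond $e$. In each of the three cases, it also occurs in a node sitting on the near side of $e$. So it belongs to $Q_v$ if $e$ leads to the parent, and to $P_w$ if $e$ leads to $w$.

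\textbf{Step 3: the right-hand side.}
We define an automaton $\mathcal B$. Its state at $v$ consists of structures $P_v,Q_v\in\K$ that overlap exactly in $B_v[Z_v]$, and of a border over $P_v\cup Q_v$ with at most $4N$ predicate atoms. Elements of $Z_v$ are designated by argument positions and root variables. The at most $\nu$ other elements have local names. A transition at $v$ does the following.
\begin{enumerate}
\item It forms the least completion $K_v$ of the star with centre $B_v$ and leaves $Q_v$ and the $P_w$, keeping their local names apart.
\item It guesses an embedding of $P_v$ into $K_v[B_v\cup\bigcup_wP_w]$ that fixes $Z_v$. For each child $w$, it guesses an embedding of $Q_w$ into $K_v[B_v\cup Q_v\cup\bigcup_{w'\ne w}P_{w'}]$ that fixes $Z_w$.
\item It guesses a rule instance in $K_v$ with the cell of $v$. It checks that the border at $v$ results from this instance and from the borders of the children, by plugging trees into matching pending calls without creating cycles.
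\end{enumerate}
At the root there is no $P_v$ or $Q_v$. The instance is one of a member of $\Gamma$ with the given store, and the result must be a single tree without pending calls.

By Step 2 and Lemma~\ref{lem:tree}, a parse in $\Omega$ gives an accepting run. Conversely, consider an accepting run on a skeleton. Lemma~\ref{lem:tree} shows that the substructures of $K_v$ in item 2 are the least completions of the corresponding smaller stars. By induction from the leaves, using the same lemma, the embeddings identify each $P_v$ with a substructure of $\Omega$ on the inner side of $v$. By induction from the root, they identify each $Q_v$ with a substructure on the outer side. Hence every $K_v$ is a substructure of $\Omega$. The guessed instances are therefore instances in $\Omega$, and item 3 assembles them into a parse.

Thus $S$ is valid iff $L(\mathcal A)\subseteq L(\mathcal B)$. All the structures in a transition have polynomially many elements, and the signature is finite. Both automata can therefore be computed by exhaustive search in time $2^{N^{O(1)}}$.

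\textbf{Step 4: the sequent $S'$.}
Give the automata disjoint sets of states and one final state each, $q_{\mathcal A}$ and $q_{\mathcal B}$. Encode each label $a$ by bits $b_1,\dots,b_m$, where $m$ is polynomial in $N$ and independent of $a$. A transition $a(q_1,\dots,q_k)\to q$ becomes the rule
\begin{align*}
q(x,c_0,c_1)\Leftarrow\exists y_1\dots y_k.\,\big(&x\mapsto(c_{b_1},\dots,c_{b_m},y_1,\dots,y_k,c_0,\dots,c_0)\\
&*q_1(y_1,c_0,c_1)*\dots*q_k(y_k,c_0,c_1)\big),
\end{align*}
with $m+N$ fields. Let $S'$ be $q_{\mathcal A}(x,c_0,c_1)\vdash q_{\mathcal B}(x,c_0,c_1)$. Since $c_0$ and $c_1$ have distinct values, a model of the left-hand side encodes a unique tree. The trees so encoded are those of $L(\mathcal A)$, and the model satisfies the right-hand side iff its tree is in $L(\mathcal B)$. So $S'$ is valid iff $S$ is. The rules are established and allocate exactly their first parameter, so the termination theorem applies.

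Determinizing $\mathcal B$ decides the inclusion in doubly exponential time. Hardness holds already for entailments $p(x)\models q(x)$ with no theory but equality \cite{EIP20}. The unallocated constant $\mathtt{nil}$ used there is simulated by a free variable, passed to all predicates and allocated by an extra cell on both sides.
\end{proof}

\section{Unanchored Sequents}

In an arbitrary sequent, an existential variable of $\Gamma$ may denote a location outside the heap and still be constrained. In a homogeneous theory, the truth of a formula at a tuple depends only on the structure induced on that tuple. We may therefore say that a formula holds \emph{of} a member of $\K$, with quantifiers ranging over $\Loc$.

\begin{theorem}\label{thm:unanch}
Let $\T$ have a finite signature and least amalgams, and let $\K$ be decidable. Validity of arbitrary sequents is decidable iff the following condition holds.
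\begin{description}
\item[(P)] If $\chi$ is a $\T$-formula and $\exists\vec u.\chi$ holds of $A\oplus B$, then it holds of every amalgam of $A$ and $B$.
\end{description}
\end{theorem}
\begin{proof}
Assume (P). Every completion of a skeleton can be lowered to $\Omega$ in finitely many steps, each taking the least amalgam at an edge where it is not normal. The atoms of a parse give a formula $\exists\vec u.\chi$ about $\loc(\Delta)$, so by (P) a parse for $\Omega$ yields one for every completion. Call a skeleton \emph{good} if it has a parse in a member of $\K$ that extends $\Omega$ by at most $N$ elements. By homogeneity and Lemma~\ref{lem:conn}, the sequent is valid iff all skeletons are good.

Modify $\mathcal B$ as follows. It adds at most $N$ new elements, common to all the sets $Z_v$ and $U_v$. Instead of computing $K_v$, it guesses a member of $\K$ on $U_v$ that induces $B_v$. For each child $w$, it checks that $K_v$ and $K_w$ agree on $U_v\cap U_w=P_w\cup Q_w$. An accepting run now describes a tree of structures $(K_v)$ and a parse in its least completion $\Omega^+$.

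A skeleton is good iff it has such a run for which $\Omega^+$ induces $\Omega$. One direction is immediate. For the other, let $\Omega'$ witness goodness and take $K_v=\Omega'[U_v]$. Then $\Omega^+$ lies below $\Omega'$. Its restriction to the old elements is a completion of $(B_v)$ below $\Omega$, hence is equal to $\Omega$.

For any run, $\Omega^+$ fails to induce $\Omega$ iff some atom on old elements is true in $\Omega^+$ and false in $\Omega$. An automaton reading the skeleton and the run can detect this. It guesses the arguments of the atom and, using Lemma~\ref{lem:tree}, computes bottom-up the two structures induced on the current node together with the arguments met so far. Regular tree languages are effectively closed under Boolean operations and projection. Hence the good skeletons form an effectively regular set, and validity is decidable.

Now assume that (P) fails. Let $\xi=\exists\vec u.\chi$ hold of $A\oplus B$ but not of an amalgam $R$. Let $\vec z,\vec x,\vec y$ stand for $A\cap B$, $A\setminus B$ and $B\setminus A$. Let $\theta_0,\theta_2$ collect the literals of $A$ and of $B$, and let $G$ collect the negated atoms true in $A\oplus B$. A solution of $\theta_0\wedge\theta_2\wedge G$ is a copy of $A\oplus B$, so it satisfies $\xi$. Consider the least completion of a star with centre $A\cap B$ and $n$ copies $(\vec a_i,\vec b_i)$ of $R$. It satisfies $\neg\xi(\vec a_i,\vec b_i)$ and, by (\ref{eq:restr}), $G(\vec a_i,\vec b_j)$ for $i\ne j$.

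Repeat the reduction of Theorem~\ref{thm:undec} without pools, replacing (C1)--(C4) by:
\begin{itemize}
\item $\neg\xi(\vec a_1,\vec b_1)$;
\item $G(\vec a_i,\vec b_j)$ or $\neg\xi(\vec a_{i+1},\vec b_{j+1})$, for $i<n$ and $j<m$;
\item $G(\vec a_i,\vec b_j)$, whenever $\vec a_i$ and $\vec b_j$ have different labels.
\end{itemize}
By induction these force $\neg\xi(\vec a_j,\vec b_j)$, hence $\neg G(\vec a_j,\vec b_j)$, hence equal labels. When the labels agree, the star satisfies them. A violation involves $\xi$ at most once. It is thus detected by a scanner with additional parameters $\vec u$, existentially quantified on the right-hand side.
\end{proof}

\begin{example}
Condition (P) holds if each formula $\exists u.\chi$ is equivalent to a disjunction of $\T$-formulas. This is so for the generic partial order: either $u$ equals another variable, or it is new, which requires every lower bound of $u$ to be strictly below every upper bound. The same case distinction works for data equality and for uninterpreted predicates. For these theories, validity is decidable for all sequents.

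In the generic triangle-free graph, the formula $\exists u.(E(x,u)*E(y,u))$ holds of two non-adjacent vertices and fails of an edge. Validity is therefore \twoexp-complete for anchored sequents and undecidable for arbitrary ones.
\end{example}

\section{Discussion}

The hypothesis of $\omega$-categoricity cannot simply be removed from Theorem~\ref{thm:main}. Consider the finite disjoint unions of directed paths, with at most one of the unary labels $\#,0,1,\$$ on each vertex, in which a subpath spells $\#0^e1^t\$$ only if Turing machine $e$ halts within $t$ steps. Let $\T$ be the disjoint union of all of them. The class $\K$ is decidable and closed under deleting edges and labels, so $\T$ is convex and narrow. Yet a scanner for the paths spelling a word of $\#0^e1^*\$$ has a model iff machine $e$ halts. Validity is thus undecidable, even with an empty right-hand side.

Three questions are left open. The doubly exponential bound is proved only for theories with least amalgams, and we do not know the complexity for other narrow theories, even homogeneous ones of finite signature. Unanchored sequents are classified only under the hypotheses of Theorem~\ref{thm:unanch}. Finally, the rational proofs of Theorem~\ref{thm:elim} are proofs of the translated sequent, as in the treatment of equality in \cite{EP22a}. A calculus working directly on the original formulas would be more convenient for interactive use.

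\end{document}
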